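\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{Convex approximation in contact topology via theta functions}
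\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Honda and Huang that every closed hypersurface in a contact manifold becomes Weinstein convex after a $C^0$-small isotopy. The plug that simplifies the characteristic foliation is given by one formula in all dimensions: it is a sheared graph of a rapidly oscillating theta function on the Heisenberg group. The proof uses no piecewise linear folds, no open books, and no induction on the dimension. It also gives approximation in every H\"older norm $C^{0,\gamma}$ with $\gamma<1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Convex hypersurfaces}

Convexity entered contact topology through the work of Eliashberg and Gromov \cite{EG91}, who studied contact vector fields that are gradient-like for a Morse function. Giroux \cite{Gi91} turned it into a tool for studying surfaces, and showed that a $C^\infty$-generic closed surface in a contact $3$-manifold is convex. In higher dimensions this fails: Chaidez \cite{Ch24} found hypersurfaces with no convex hypersurface $C^2$-close to them. The higher-dimensional theory rests instead on a $C^0$-approximation theorem, which is the subject of this paper.

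Throughout, $(M^{2n+1},\xi=\ker\alpha)$, $n\geq1$, is a contact manifold with an auxiliary Riemannian metric, and $\Sigma\subset M$ is a closed embedded hypersurface. As in \cite{BCHH,EP}, both $\xi$ and $\Sigma$ are cooriented. Following \cite{CE12}, a vector field $X$ is \emph{gradient-like} for $\phi$ if $X\phi\geq c(|X|^2+|d\phi|^2)$ for some positive function $c$. A Liouville form is \emph{Weinstein} if its Liouville vector field is complete and gradient-like for an exhausting Morse function. The slightly stricter meaning of ``gradient-like'' in \cite{BCHH} is covered by Remark~\ref{rmk:strict}.

\begin{definition}
The hypersurface $\Sigma$ is \emph{convex} if it is transverse to some contact vector field $v$. Put $u=\alpha(v)|_\Sigma$ and $R_\pm(\Sigma)=\{\pm u>0\}$. We call $\Sigma$ \emph{Weinstein convex} if $v$ can be chosen so that $\alpha|_\Sigma/|u|$ is a Weinstein Liouville form on both $R_+(\Sigma)$ and $R_-(\Sigma)$.
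\end{definition}

\subsection{Main result}

Our goal is a new proof of the following theorem. It is due to Honda and Huang, and is Theorem~1.4 of \cite{BCHH}, the current version of their paper, written with Breen and Christian.

\begin{theorem}\label{thm:main}
For every closed hypersurface $\Sigma\subset(M,\xi)$ and every $\epsilon>0$ there is an isotopy of embeddings $\Psi_t:\Sigma\to M$, $t\in[0,1]$, starting at the inclusion, such that $\dist(\Psi_t(p),p)<\epsilon$ for all $p$ and $t$, and $\Psi_1(\Sigma)$ is Weinstein convex.
\end{theorem}

We keep the outline of \cite{BCHH}. It suffices to make the characteristic foliation of $\Sigma$ gradient-like, and this is done by inserting \emph{plugs} into finitely many flow boxes. A plug has to stop the flow lines that enter away from the sides of its box, while displacing the remaining ones very little. The difficulty lies in meeting both demands at once.

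In \cite{BCHH} the plug is assembled from smoothed piecewise linear folds, called mushrooms, which are arranged with the help of a quantitatively stabilized open book. The displacement is controlled by a strengthened form of the theorem in lower dimensions. Eliashberg and Pancholi \cite{EP} gave a simpler proof without open books. Their plug is also built in stages, starting from the product of a $2$-dimensional plug with a Weinstein domain. It also requires an induction on the dimension, whose hypothesis involves a two-parameter family of embeddings.

Here the plug is explicit. A flow box is a piece of the hypersurface $\{x=0\}$ in $(\R^{2n-1}_q\times\R^2_{x,y},\,\eta+x\,dy)$, where $\eta$ is the standard contact form, and its characteristic foliation is directed by $\p_y$. A theta function $f+iH$ supplies a periodic contact Hamiltonian $H$ on $\R^{2n-1}$ whose contact vector field is exactly $-\nabla f$, with $f$ Morse. On a shear of the graph $x=b(y)H(q)$ the characteristic flow is
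\[
\dot q\approx b(y)\,\nabla f,\qquad \dot y=1+a(y)f .
\]
We take $b\geq0$, with $b$ large on $[-1,1]$, and $a(-1)\gg0\gg a(1)$. A flow line can then pass $y=-1$ only where $f\gtrsim0$, and $y=1$ only where $f\lesssim0$. In between, $f$ increases quickly, so no flow line passes both. Moreover, gradient lines of a periodic Morse function have bounded length, so the displacement tends to zero with the period. Both properties survive a cutoff that varies slowly compared with the period.

\begin{remark}[Sources]
The material of Sections~\ref{sec:criterion} and~\ref{sec:approx} is essentially known from \cite{Gi91,BCHH,EP} and is included to make the proof complete. The new part is the plug of Section~\ref{sec:plug}, together with the use of periodicity to control it. Obtaining contact Morse functions from holomorphic functions is an idea of Giroux \cite{Gi02}, and polynomials on the sphere play a related role in \cite[\S6]{BCHH}. Each half of our plug creates zeros in pairs, as do the box folds of Breen and Christian \cite{BC25}. Plugs made of two opposite halves go back to Wilson \cite{Wi66}.
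\end{remark}

\begin{remark}[Scope]
We use only textbook facts without proof, chiefly the theorems of Darboux and Sard and the local theory of hyperbolic zeros of vector fields. The separate results of \cite{BCHH} on one-parameter families and bypasses are not treated here.
\end{remark}

\medskip\noindent
\emph{Organization.} Section~\ref{sec:criterion} reduces Weinstein convexity to a dynamical condition. Section~\ref{sec:theta} constructs the functions $f$ and $H$, and Section~\ref{sec:plug} constructs the plug. Theorem~\ref{thm:main} is proved in Section~\ref{sec:approx}.

\section{A criterion for Weinstein convexity}\label{sec:criterion}

In this section we show that a hypersurface whose characteristic foliation has no recurrence apart from hyperbolic zeros is Weinstein convex after a small perturbation. Whenever we perturb the embedding of $\Sigma$, we pull all objects back to $\Sigma$.

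\subsection{Characteristic vector fields}

Let $\beta=\alpha|_\Sigma$ and let $\Omega$ be a positive volume form on $\Sigma$. Define the \emph{characteristic vector field} $X$ and a function $k$ by
\begin{equation}\label{eq:char}
\iota_X\Omega=n\,\beta\wedge(d\beta)^{n-1},\qquad (d\beta)^n=k\,\Omega .
\end{equation}
Other choices of $\alpha$ and $\Omega$ multiply $X$ by a positive function. The zeros of $X$ are those of $\beta$. Away from them $X$ spans the kernel of $d\beta|_{\ker\beta}$, so its flow preserves $\ker\beta$. By \eqref{eq:char}, a hypersurface of $\Sigma$ is transverse to $X$ if and only if $\beta$ restricts to a contact form on it.

At a zero we have $T\Sigma=\xi$, so $k\neq0$. The zero is \emph{positive} or \emph{negative} according to the sign of $k$. Near it, $X/k$ is the Liouville vector field of $\beta$. The flow of $X/k$ multiplies $d\beta$ by $e^t$, so the stable subspace of its linearization is isotropic. Recall that a zero is \emph{hyperbolic} if the linearization has no eigenvalue in $i\R$. The stable and unstable manifolds of $X$ at a hyperbolic zero $p$ therefore satisfy
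\begin{equation}\label{eq:dim}
\dim W^s(p)\leq n\ \text{ if $p$ is positive},\qquad \dim W^u(p)\leq n\ \text{ if $p$ is negative}.
\end{equation}

\begin{lemma}\label{lem:hyperbolic}
After a $C^\infty$-small perturbation of $\Sigma$, all zeros of $X$ are hyperbolic.
\end{lemma}

\begin{proof}
Pushing $\Sigma$ along the Reeb flow for time $g$, where $g:\Sigma\to\R$ is $C^1$-small, replaces $\beta$ by $\beta+dg$. Choose finitely many functions $g_i$ whose differentials span $T^*\Sigma$ at every point. By Sard's theorem, $\beta+\sum s_i\,dg_i$ is transverse to the zero section for almost all $s$. So we may assume that the zeros are nondegenerate.

In Darboux coordinates $\zeta$ for $d\beta$ centered at a zero we have
\begin{equation}\label{eq:liouville}
X/k=\tfrac12\zeta+X_h,\qquad\text{where }\ \iota_{X_h}d\beta=dh,\quad h=O(|\zeta|^2).
\end{equation}
Adding $dg$ to $\beta$ adds $g$ to $h$. Take $g$ to be $s$ times a cutoff of $h$. The linearization $\frac12+S$ of $X/k$ becomes $\frac12+(1+s)S$. For all small $s>0$ this is hyperbolic and no new zeros appear.
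\end{proof}

From now on $I=[-3,3]$.

\begin{lemma}\label{lem:nbhd}
Let $Y\subset\Sigma$ be a compact hypersurface transverse to $X$, possibly with boundary, and let $\eta$ be a positive multiple of $\beta|_Y$. Then, for some $c>0$, the inclusion of $Y=Y\times\{(0,0)\}$ extends to a contact embedding of
\[
\bigl(Y\times[-c,c]_x\times I_y,\ \ker(\eta+x\,dy)\bigr)
\]
into any prescribed neighborhood of $Y$ in $M$, such that $\Sigma$ corresponds to $\{x=0\}$ and $X$ to a positive multiple of $\p_y$.
\end{lemma}

\begin{proof}
Let $F$ be a defining function for $\Sigma$ and let $v$ be the contact vector field with $\alpha(v)=F$, so that $\iota_vd\alpha=-dF$ on $\xi$. At points of $\Sigma$ near $Y$, the vector $v$ is nonzero, lies in $\xi$, and is $d\alpha$-orthogonal to $\xi\cap T\Sigma$. Hence it is a multiple of $X$, and a positive one for the right choice of the sign of $F$.

Choose a hypersurface $\Sigma'\subset M$ that meets $\Sigma$ transversely along a slight extension of $Y$. Since $Y$ is contact, it is transverse to the characteristic vector field of $\Sigma'$. The flow of that field gives coordinates $(q,s)$, $q\in Y$, in which $\alpha|_{\Sigma'}=g\eta$ with $g>0$. Replace the coordinate $s$ by $x=F/g$. Now flow $\Sigma'$ along $v$ and call the time $y$. At points of $\Sigma'$ we have $\alpha=g(\eta+x\,dy)$. Both $\xi$ and $\ker(\eta+x\,dy)$ are invariant under $v=\p_y$, so they agree for small $x$ and $y$. Finally, a rescaling $(x,y)\mapsto(\lambda x,y/\lambda)$ makes the range of $y$ contain $I$.
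\end{proof}

Let $R$ be the Reeb vector field of a contact manifold $(Y^{2n-1},\eta)$, and assume that its flow $R^t$ is complete. For a function $K$ on $Y$ define $Z_K\in\ker\eta$ by $\iota_{Z_K}d\eta=(RK)\eta-dK$. Thus $KR+Z_K$ is the contact vector field with Hamiltonian $K$. Given functions $a(y)$ and $b(y)$, consider the map
\begin{equation}\label{eq:Psi}
\Psi_K:Y\times I\to(Y\times\R\times I,\ \eta+x\,dy),\qquad
\Psi_K(q,y)=\bigl(R^{a(y)K(q)}(q),\ b(y)K(q),\ y\bigr).
\end{equation}

\begin{lemma}\label{lem:formula}
If $\Psi_K$ is an embedding, its characteristic vector field is
\[
X=(1+a\,RK)\,\p_y-b\,Z_K-(a'+b)K\,R .
\]
\end{lemma}

\begin{proof}
The pullback of $\eta+x\,dy$ is $\beta=\eta+a\,dK+(a'+b)K\,dy$, and $d\beta=d\eta+b\,dK\wedge dy$. Put $\nu=\eta\wedge(d\eta)^{n-1}$. Then
\[
dK\wedge(d\eta)^{n-1}=(RK)\,\nu,\qquad \iota_R\nu=(d\eta)^{n-1},\qquad
\iota_{Z_K}\nu=(n-1)\,\eta\wedge dK\wedge(d\eta)^{n-2}.
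\]
Hence
\[
\beta\wedge(d\beta)^{n-1}=(1+a\,RK)\,\nu+dy\wedge\bigl((a'+b)K\,\iota_R\nu+b\,\iota_{Z_K}\nu\bigr)=\iota_X(dy\wedge\nu).\qedhere
\]
\end{proof}

\subsection{Morse vector fields}

A \emph{half flow line} is a flow line restricted to $[0,\infty)$ or $(-\infty,0]$. A \emph{broken flow line} is a path made of finitely many nonconstant segments of flow lines, followed in the forward direction and joined at zeros. A single segment is allowed. A \emph{broken loop} is a broken flow line that begins and ends at the same zero.

\begin{definition}
A vector field $X$ on $\Sigma$ is \emph{Morse} if:
\begin{itemize}
\item[(M1)] its zeros are hyperbolic;
\item[(M2)] every half flow line converges to a zero;
\item[(M3)] it has no broken loops.
\end{itemize}
An ordering $p_1,\dots,p_r$ of the zeros is \emph{admissible} if every nonconstant flow line runs from some $p_i$ to some $p_j$ with $i<j$.
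\end{definition}

A Morse vector field has an admissible ordering by (M2) and (M3). Note also that if (M1) holds and some function $\phi$ satisfies $X\phi>0$ away from the zeros, then $X$ is Morse.

Near a hyperbolic zero $p$ there is a nondegenerate quadratic form $Q_p$, in local coordinates $\zeta$, with $XQ_p\geq c|\zeta|^2$ for some $c>0$. Fix disjoint closed balls $U_p$ on which this holds. Then:
\begin{itemize}
\item[(U)] a half flow line contained in $U_p$ converges to $p$, and an entire flow line contained in $U_p$ is constant.
\end{itemize}
The next lemma is classical; compare Smale \cite{Sm61}.

\begin{lemma}\label{lem:lyapunov}
Let $X$ be Morse and let $p_1,\dots,p_r$ be an admissible ordering. Then $X$ is gradient-like for a Morse function $\phi$ with $\phi(p_1)<\dots<\phi(p_r)$.
\end{lemma}

\begin{proof}
Let $\varphi^t$ be the flow and put $A_l=W^s(p_1)\cup\dots\cup W^s(p_l)$. We start with an observation.
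\begin{itemize}
\item[($*$)] Suppose that a sequence in $A_l$ converges to $p_i$, and that the forward flow lines of its points all leave a fixed closed ball $U\subset U_{p_i}$ centered at $p_i$. Then $p_j\in\overline{A_l}$ for some $j>i$.
\end{itemize}
Indeed, the points where these flow lines first hit $\p U$ accumulate at a point of $\overline{A_l}$ whose backward flow line stays in $U$. The flow line through this point starts at $p_i$, so it ends at some $p_j$ with $j>i$. As $\overline{A_l}$ is closed and invariant, it contains $p_j$.

Let $i$ be the largest index with $p_i\in\overline{A_l}$. If $i>l$, then by (U) all forward flow lines in $A_l$ leave $U_{p_i}$, and ($*$) contradicts the choice of $i$. So $i=l$, and $A_l$ is closed. Next, ($*$) with $i=l$ shows that points of $A_l$ close enough to $p_l$ never leave a given ball around $p_l$. Hence $\varphi^t\to p_l$ uniformly on compact subsets of $A_l\setminus A_{l-1}$ as $t\to\infty$.

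We construct functions $\phi_l$ that equal $Q_p$ plus a constant near each zero $p$, and satisfy $X\phi_l>0$ on $A_l\cap\{X\neq0\}$. Since $A_0=\emptyset$, the function $\phi_0$ exists. Given $\phi_{l-1}$, the set
\[
E=A_l\cap\{X\neq0\}\cap\{X\phi_{l-1}\leq0\}
\]
is compact and disjoint from $A_{l-1}$. Choose $\chi:\Sigma\to[0,1]$ equal to $1$ near $p_l$, with support disjoint from $E$, from $A_{l-1}$, and from the other zeros. For large $T$ we have $\chi\circ\varphi^T=1$ on $E\cup(A_l\cap\supp\chi)$. Put $\psi=\int_0^T\chi\circ\varphi^t\,dt$. Then $X\psi=\chi\circ\varphi^T-\chi$ is nonnegative on $A_l$ and equals $1$ on $E$. Also $\psi=T$ near $p_l$ and $\psi=0$ near the other zeros. For large $C$, the function $\phi_l=\phi_{l-1}+C\psi$ has the required properties, and $\phi_l(p_l)>\phi_l(p_i)$ for $i<l$. Take $\phi=\phi_r$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
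If the characteristic vector field of $\Sigma$ is Morse, then a $C^\infty$-small perturbation of $\Sigma$ is Weinstein convex.
\end{proposition}

\begin{proof}
Let $\phi$ be given by Lemma~\ref{lem:lyapunov}.

\step{1}{Remove the flow lines from negative to positive zeros.}
Let $p$ be a positive zero and let $Y$ be a level set of $\phi$ just below $p$. Use Lemma~\ref{lem:nbhd} to thicken it to $Y\times I\subset\Sigma$, disjoint from the critical levels. The unstable manifolds of the negative zeros meet $Y\times\{-3\}$ in a set $L\subset Y$, and $W^s(p)$ meets $Y\times\{3\}$ in a set $L'\subset Y$. By \eqref{eq:dim}, both are finite unions of immersed submanifolds of dimension at most $n-1$.

Choose finitely many functions $K_i$ whose contact vector fields $v_i$ span $TY$ at every point. Perturb $\Sigma$ by \eqref{eq:Psi}, with $a=0$, with $b$ supported in $(-3,3)$ and of integral $1$, and with $K=-\sum s_iK_i$. By Lemma~\ref{lem:formula}, the holonomy $h_s$ from $y=-3$ to $y=3$ is the time-one map of $\sum s_iv_i$. The maps $s\mapsto h_s(q)$ are submersions near $s=0$. By Sard's theorem, $h_s(L)$ is transverse to $L'$ for almost all small $s$, and so is disjoint from $L'$ because $\dim Y=2n-1$. Then no flow line runs from a negative zero to $p$, and for small $s$ the field is still gradient-like for $\phi$.

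Treat the positive zeros in order of increasing $\phi$. Each perturbation lies above the zeros already treated, so it does not change their stable manifolds.

\step{2}{Construct the contact vector field.}
There is now an admissible ordering in which the positive zeros come first. By Lemma~\ref{lem:lyapunov} we may choose a new $\phi$ that is negative at the positive zeros and positive at the negative ones. Following Salamon (see \cite[\S3]{EP}), put $u=-\phi\,e^{C\phi^2/2}$. Then
\[
ku-Xu=e^{C\phi^2/2}\bigl(X\phi-k\phi+C\phi^2X\phi\bigr).
\]
The function $\phi^2X\phi$ is nonnegative, and $X\phi-k\phi>0$ wherever it vanishes. So $ku-Xu>0$ for large $C$. Extend $u$ to $M$ and let $v$ be the contact vector field with $\alpha(v)=u$. By \eqref{eq:char},
\[
\iota_v\bigl(\alpha\wedge(d\alpha)^n\bigr)\big|_\Sigma=u\,(d\beta)^n-n\,du\wedge\beta\wedge(d\beta)^{n-1}=(ku-Xu)\,\Omega,
\]
so $v$ is transverse to $\Sigma$.

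On $\{u\neq0\}$ the form $\lambda=\beta/u$ satisfies
\[
(d\lambda)^n=u^{-n-1}(ku-Xu)\,\Omega,\qquad n\,\lambda\wedge(d\lambda)^{n-1}=u^{-n}\iota_X\Omega .
\]
Thus $\pm\lambda$ are Liouville forms with Liouville vector field $uX/(ku-Xu)$. This field is smooth on $\Sigma$ and vanishes on $\{u=0\}$, so it is complete on $R_\pm(\Sigma)$. There it is gradient-like for the exhausting Morse function $-\log|\phi|$.
\end{proof}

\begin{remark}\label{rmk:strict}
In \cite{BCHH} a gradient-like field must be an actual gradient, for some metric, near each zero. This can be arranged by one more $C^1$-small perturbation, made in Step~2 before $u$ is defined.

Use the coordinates \eqref{eq:liouville} at a zero $p$, and let $\frac12+S_0$ be the linearization of $X/k$. This field is gradient-like for $\bar\phi=\pm(\phi-\phi(p))$, where $\pm$ is the sign of $p$. Let $S_1$ act by $\re\mu$ on the generalized $\mu$-eigenspace of $S_0$. Since $d\beta$ pairs this space only with the one for $-\mu$, each $S_t=(1-t)S_0+tS_1$ has a quadratic Hamiltonian $h_t$. All the $\frac12+S_t$ are hyperbolic. Moreover $\frac12+S_1$ is diagonalizable over $\R$, so it is the gradient of a quadratic form $Q_1$ for some inner product. For a quadratic form, having positive definite derivative along a linear field is an open and convex condition. So a partition of unity in $t$ gives a smooth path of such forms $Q_t$ for $\frac12+S_t$, from the quadratic part $Q_0$ of $\bar\phi$ to $Q_1$.

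Now put $t=\chi(\sigma\log|\zeta|)$, where $\sigma>0$ and $\chi:\R\to[0,1]$ is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Then $|dt|=O(\sigma/|\zeta|)$. Replace $h$ and $\bar\phi$ by
\[
h_t+(1-t)(h-h_0)\qquad\text{and}\qquad Q_t+(1-t)(\bar\phi-Q_0).
\]
The change is $C^1$-small and supported in $\{|\zeta|\leq e^{-1/\sigma}\}$. On this ball the new $X/k$ and $d\bar\phi$ differ by $O(\sigma|\zeta|)$ from $(\frac12+S_t)\zeta$ and from $dQ_t$, computed with $t$ frozen. For small $\sigma$ the field $X/k$ is therefore still gradient-like with the same zeros, and near $p$ it is the gradient of $\bar\phi$.
\end{remark}

\section{Construction of a periodic contact Morse function}\label{sec:theta}

The purpose of this section is to find a periodic Morse function on standard contact space whose gradient is a contact vector field.

Let $\Heis=\C^{n-1}_w\times\R_z$, with $w_j=x_j+iy_j$, contact form $\eta=dz+\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and metric $|dw|^2+\eta^2$. The vector fields
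\[
R=\p_z,\qquad E_j=\p_{x_j}+\tfrac12y_j\p_z,\qquad F_j=\p_{y_j}-\tfrac12x_j\p_z
\]
form an orthonormal frame. This frame is left invariant for the Heisenberg group law
\[
(w,z)\cdot(w',z')=\bigl(w+w',\ z+z'-\tfrac12\im(\bar w\cdot w')\bigr).
\]
For any function $K$ we have
\begin{equation}\label{eq:Z}
Z_K=\textstyle\sum_j\bigl((E_jK)F_j-(F_jK)E_j\bigr),\qquad\text{so}\quad |Z_K|\leq|\nabla K|.
\end{equation}

\begin{proposition}\label{prop:theta}
There are functions $f,H:\Heis\to\R$ such that:
\begin{itemize}
\item[(H1)] $RH=f$, $Rf=-H$, and $HR+Z_H=-\nabla f$;
\item[(H2)] $|f|\leq1$ and $|H|\leq|\nabla f|\leq1$;
\item[(H3)] $f$ is Morse, its set $\mathcal S$ of critical values is finite, and $0\notin\mathcal S$;
\item[(H4)] $|\nabla f|^2\geq c_0\dist(f,\mathcal S)$ for a constant $c_0>0$.
\end{itemize}
\end{proposition}

For $n=1$ one can take $f+iH=e^{iz}$.

\begin{proof}
By \eqref{eq:Z}, condition (H1) holds whenever $\Theta=f+iH$ solves the linear, left invariant equations
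\begin{equation}\label{eq:CR}
R\Theta=i\Theta,\qquad (E_j+iF_j)\Theta=0\quad(1\leq j\leq n-1).
\end{equation}
Since $E_j+iF_j=2\p_{\bar w_j}-\frac i2w_j\p_z$, the functions $G_g=g(w)\,e^{iz-|w|^2/4}$ with $g$ holomorphic are solutions. We use the $2n-1$ choices $g=-i,\ w_j,\ -iw_j$. For these, the gradients of $\re G_g$ at the origin are $R$, $E_j$, $F_j$.

We make these solutions periodic by forming Poincar\'e series. For a positive integer $\ell$ let $\Lambda=\sqrt{4\pi\ell}\;\Z[i]^{n-1}$. Then $\Gamma=\Lambda\times2\pi\Z$ is a discrete subgroup of $\Heis$, and $\Gamma\backslash\Heis$ is a closed manifold. For $p\in\Heis$ put
\[
\Theta_{g,p}(q)=\sum_{\omega\in\Lambda}G_g\bigl(p^{-1}\cdot(\omega,0)\cdot q\bigr).
\]
The series converges locally uniformly with all derivatives, so it solves \eqref{eq:CR}. It descends to $\Gamma\backslash\Heis$, because the $z$-axis is central and $G_g$ is $2\pi$-periodic in $z$.

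At $q=p$, the terms with $\omega=0$ contribute the frame $R,E_j,F_j$ to the gradients of the functions $\re\Theta_{g,p}$. The point $p^{-1}\cdot(\omega,0)\cdot p$ has $w$-coordinate $\omega$. So the other terms contribute at most
\[
C\sum_{\omega\in\Lambda\setminus\{0\}}(1+|\omega|^2)\,e^{-|\omega|^2/4},
\]
with $C$ independent of $p$ and $\ell$. This tends to $0$ as $\ell\to\infty$. Fix $\ell$ so large that, for every $p$, the gradients of the $\re\Theta_{g,p}$ at $p$ span $T_p\Heis$.

By compactness, there are finitely many $\Theta_{g,p}$ such that the differentials of their real parts span every cotangent space of $\Gamma\backslash\Heis$. By Sard's theorem, almost every real linear combination $\Theta=f+iH$ of them has $df$ transverse to the zero section, that is, $f$ is Morse. Multiplying $\Theta$ by a small positive constant gives (H2). Every Morse function on a closed manifold has finitely many critical values and satisfies (H4), since $|f-f(p)|\leq C|\nabla f|^2$ near a critical point $p$.

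Finally, at a critical point of $f$ we have $Z_H=0$, so $dH=(RH)\eta=f\eta$. Hence $\Hess f(R,\cdot)=d(Rf)=-f\eta$ there. The Hessian is nondegenerate, so $f\neq0$.
\end{proof}

\section{Construction of the plug}\label{sec:plug}

Let $D\subset\Heis$ be a closed Euclidean ball and $D'$ a smaller concentric open ball. We regard $P=D\times I$ as the hypersurface $\{x=0\}$ in $(D\times\R\times I,\ \eta+x\,dy)$, with characteristic vector field $\p_y$. This section proves the following.

\begin{theorem}\label{thm:plug}
For every $\epsilon>0$ there is an isotopy of $P$ in $D\times\R\times I$, fixed near $\p P$ and moving points by less than $\epsilon$, after which the characteristic vector field has these properties:
\begin{itemize}
\item[(P1)] its zeros are hyperbolic;
\item[(P2)] every half flow line contained in $P$ converges to a zero, and there are no broken loops in $P$;
\item[(P3)] if a broken flow line runs from $(q,-3)$ to $(q',3)$, then $q\notin D'$ and $\dist(q,q')<\epsilon$.
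\end{itemize}
\end{theorem}

We call the result a \emph{plug with parameter $\epsilon$}. We build it over a large dilate of $D$ and shrink it at the end.

\subsection{Definition of the plug}

Let $f$ and $H$ be as in Proposition~\ref{prop:theta}. By (H3) and (H4) there is $m>0$ such that
\begin{equation}\label{eq:m}
|\nabla f|^2\geq m\quad\text{on }\{|f|\leq m\}.
\end{equation}
Fix $\rho_0:\Heis\to[0,1]$, supported in the interior of $D$ and equal to $1$ near $\overline{D'}$. For a positive integer $N$ let $\Delta_N(w,z)=(w/N,z/N^2)$ and $\rho_N=\rho_0\circ\Delta_N$. We have $\Delta_N^*\eta=\eta/N^2$, so $\Delta_N$ is $\frac1N$-Lipschitz. Now make the following choices, in order.
\begin{enumerate}
\item Choose $B>5/m$ such that $B\rho_N(p)|f(p)|\neq5$ for all $N$ and all critical points $p$ of $f$. The second condition excludes only countably many values.
\item Choose $b:I\to[0,B]$, supported in $(-3,3)$, with $b=B$ on $[-2,2]$.
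\item Choose $\kappa:I\to[-\frac15,\frac15]$, vanishing outside $(-2,2)$, with
\[
\kappa(-1)=\tfrac15,\qquad\kappa(1)=-\tfrac15,\qquad|\kappa'|\leq\tfrac14,\qquad\kappa'\neq0\ \text{ on }(-2,2)\setminus\{\pm1\}.
\]
\item Take any $N$ so large that $\rho=\rho_N$ satisfies $|\nabla\rho|\leq\frac1{40B}$.
\end{enumerate}

Put $K=\rho H$ and $a=\kappa b=B\kappa$. The map \eqref{eq:Psi} becomes
\begin{equation}\label{eq:plug}
\Psi_K(w,z,y)=\bigl(w,\ z+\kappa(y)b(y)K(w,z),\ b(y)K(w,z),\ y\bigr).
\end{equation}
This is the graph $x=bK$ followed by the shear $z\mapsto z+\kappa(y)x$, so it is an embedding. For the same reason $\Psi_{tK}$, $t\in[0,1]$, is an isotopy starting at the inclusion.

We have $a'=\kappa'b$ and $Z_K=\rho Z_H+HZ_\rho$. By Lemma~\ref{lem:formula} and (H1), the characteristic vector field $X$ of $\Psi_K$ on $\Heis_q\times I_y$ is given by
\begin{equation}\label{eq:flow}
\dot y=1+B\kappa\,(\rho f+H\,R\rho),\qquad \dot q=b\,V,\qquad\text{where}\quad V=\rho\,\nabla f-H\,(\kappa'\rho\,R+Z_\rho).
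\end{equation}
By (H2) and \eqref{eq:Z},
\begin{equation}\label{eq:V}
|V-\rho\nabla f|\leq\bigl(\tfrac14\rho+\tfrac1{40B}\bigr)|\nabla f|.
\end{equation}

\subsection{Dynamics of the plug}

Everything follows from two estimates, which are immediate from \eqref{eq:flow}, \eqref{eq:V} and (H2). In the \emph{outer region} $\{\rho\leq2/B\}$,
\begin{equation}\label{eq:outer}
\dot y\geq\tfrac12,\qquad|\dot q|\leq3 .
\end{equation}
In the \emph{inner region} $\{\rho\geq1/B\}$ we have $|V-\rho\nabla f|\leq\frac12\rho|\nabla f|$, and so
\begin{equation}\label{eq:inner}
\dot f\geq\tfrac12\,b\rho\,|\nabla f|^2,\qquad|\dot q|\leq\tfrac32\,b\rho\,|\nabla f| .
\end{equation}

\begin{lemma}\label{lem:length}
Every broken flow line of $X$ lies entirely in the outer region or entirely in the inner region. Its projection to $\Heis$ has length at most a constant $L$ that does not depend on $N$.
\end{lemma}

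\begin{proof}
By \eqref{eq:outer}, a segment of a flow line in the outer region lasts for time at most $12$. Its projection has length at most $36$, so $\rho$ varies along it by at most $\frac{36}{40B}<\frac1B$. Hence no broken flow line meets both $\{\rho<1/B\}$ and $\{\rho>2/B\}$, which is the first assertion.

Along a broken flow line in the inner region, $f$ is nondecreasing. By \eqref{eq:inner}, wherever $\dot q\neq0$ we have $\dot f>0$ and $|\dot q|\leq3\dot f/|\nabla f|$. As in the classical argument of {\L}ojasiewicz, we use $s=f$ as the variable of integration. By (H4) the projection has length at most
\[
3\int_{-1}^1\frac{ds}{\sqrt{c_0\dist(s,\mathcal S)}},
\]
which is finite because $\mathcal S$ is finite.
\end{proof}

\begin{lemma}\label{lem:zeros}
The zeros of $X$ are hyperbolic.
\end{lemma}

\begin{proof}
Let $(p,y_0)$ be a zero. Since $\dot y=0$ there, $\rho(p)>2/B$ and $\kappa(y_0)\neq0$, so $b=B$ near $y_0$. By \eqref{eq:inner}, $p$ is a critical point of $f$, and thus $H(p)=0$. The line $\{p\}\times I$ is therefore invariant, and on it $\dot y=1+B\kappa(y)\rho(p)f(p)$. So the linearization of $X$ is block triangular, with diagonal blocks
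\[
B\kappa'(y_0)\rho(p)f(p)\qquad\text{and}\qquad A=B\,\p_qV(p,y_0).
\]
We have $|\kappa(y_0)|=1/(B\rho(p)|f(p)|)\neq\frac15$ by the choice of $B$. Hence $\kappa'(y_0)\neq0$, and the first block is nonzero. The quadratic terms at $p$ of the first inequality in \eqref{eq:inner} give $\Hess f(\zeta,A\zeta)>0$ for $\zeta\neq0$. Thus $\Hess f(\zeta,\zeta)$ strictly increases along every nonzero solution of $\dot\zeta=A\zeta$. No such solution is constant or periodic, so $A$ has no eigenvalue in $i\R$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
Every half flow line contained in $\Heis\times I$ converges to a zero, and there are no broken loops.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:length}, the projection of a half flow line converges to some $q_\infty\in\Heis$. So its limit set is an invariant set $\{q_\infty\}\times J$, where $J$ is a compact interval. Suppose that $J$ is not a point. Then $X$ is tangent to this segment and has isolated zeros, so $\dot y\neq0$ at some interior point $(q_\infty,y_0)$. The half flow line can then eventually cross $\{y=y_0\}$ in only one direction. This is impossible, since it accumulates on both sides. Hence the limit set is a single point, which must be a zero.

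A broken loop contains a zero, so it lies in the inner region. Then $f$ is constant along it, and by \eqref{eq:inner} so is $q$. But a vector field on an interval has no broken loops.
\end{proof}

\begin{lemma}\label{lem:blocking}
No broken flow line contained in $\{\rho=1\}$ runs from $y=-3$ to $y=3$.
\end{lemma}

\begin{proof}
On $\{\rho=1\}$ we have $\nabla\rho=0$, so $\dot y=1+B\kappa f$. A broken flow line as in the statement contains an arc in $\{|y|\leq1\}$ that runs from $y=-1$ to $y=1$. At both ends of this arc $\dot y\geq0$. Thus $f\geq-5/B$ at its start and $f\leq5/B$ at its end. Since $f$ is nondecreasing, $|f|\leq5/B<m$ along the whole arc.

It follows that $\dot y\leq2$ on the arc and, by \eqref{eq:m} and \eqref{eq:inner}, that $\dot f\geq Bm/2>2$. So the arc contains no zero, it lasts for time at least $1$, and $f$ increases along it by more than $2$. This contradicts $|f|\leq1$.
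\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:plug}]
Conjugate the isotopy $\Psi_{tK}$ by the contactomorphism $(q,x,y)\mapsto(\Delta_Nq,\,x/N^2,\,y)$. The result is the isotopy $\Psi_{tK_N}$, with the same $a$ and $b$, where
\begin{equation}\label{eq:KN}
K_N(w,z)=N^{-2}\rho_0(w,z)\,H(Nw,N^2z).
\end{equation}
It is supported in $\supp\rho_0\times\supp b$ and moves points by at most $2B/N^2$. For large $N$ it therefore restricts to an $\epsilon$-small isotopy of $P$ in $D\times\R\times I$, fixed near $\p P$.

The resulting characteristic vector field is the push-forward of $X$ by $\Delta_N\times\mathrm{id}$. So (P1) and (P2) follow from Lemmas~\ref{lem:zeros} and~\ref{lem:recurrence}. By Lemma~\ref{lem:length}, every broken flow line now projects to a path in $D$ of length at most $L/N$. For large $N$ this is less than $\epsilon$, and a broken flow line that starts over $D'$ stays over $\{\rho_0=1\}$. Lemma~\ref{lem:blocking} then gives (P3).
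\end{proof}

\section{Approximation by Weinstein convex hypersurfaces}\label{sec:approx}

It remains to place plugs so that they intercept every flow line.

\subsection{Barricades}

By a \emph{Darboux ball} in $\Sigma$ we mean a hypersurface transverse to $X$ that is identified, as a cooriented contact manifold, with a closed Euclidean ball in $\Heis$. The next lemma goes back to Wilson \cite{Wi66}; the name ``barricade'' for such a collection is from \cite{BCHH}.

\begin{lemma}\label{lem:barricade}
Suppose that the characteristic vector field $X$ of $\Sigma$ has hyperbolic zeros. Then there are finitely many disjoint Darboux balls $D_i\subset\Sigma$, with smaller concentric open balls $D_i'$, such that:
\begin{itemize}
\item[(B1)] every half flow line that misses $\bigcup D_i'$ converges to a zero;
\item[(B2)] every nonconstant flow line meets $\bigcup D_i'$.
\end{itemize}
\end{lemma}

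\begin{proof}
Let $U$ be the union of the interiors of the balls $U_p$ from (U). Cover the compact set $\Sigma\setminus U$ by finitely many sets $C\times(-\tau,\tau)$, where $Y\times(-\tau,\tau)_t$ is an open flow box with $X=\p_t$, $\tau\leq1$, and $C\subset Y$ is compact.

We treat these sets one at a time. The balls chosen so far are compact and transverse to $X$, so their union contains no segment $\{q\}\times(-\tau,\tau)$. Hence each $q\in C$ is the center of a Darboux ball $D_q\subset Y$ such that $D_q\times J_q$ misses them, for some open interval $J_q\subset(-\tau,\tau)$. Finitely many of the smaller balls $D_q'$ cover $C$. Add the corresponding balls $D_q\times\{t_q\}$ to the collection, with distinct $t_q\in J_q$.

In the end, every point outside $U$ flows into $\bigcup D_i'$ at some time in $(-2,2)$. So a half flow line that misses $\bigcup D_i'$ eventually stays in $U$, and an entire flow line that misses $\bigcup D_i'$ lies in $U$. Now apply (U).
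\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hyperbolic} we may assume that the zeros of $X$ are hyperbolic. Take balls $D_i$ as in Lemma~\ref{lem:barricade}, and give them disjoint model neighborhoods by Lemma~\ref{lem:nbhd}. These meet $\Sigma$ in boxes $P_i=D_i\times I$. Normalize $X$ to equal $\p_y$ on each box. For small $\delta>0$, replace every $P_i$ by a plug with parameter $\delta$. This is an isotopy of embeddings of $\Sigma$ that moves points by $O(\delta)$. The new characteristic vector field $X_\delta$ agrees with $X$ outside the boxes and near their boundaries.

A \emph{crossing} is a portion of a broken flow line of $X_\delta$ that runs through some $P_i$ from $y=-3$ to $y=3$.

\begin{claim}\label{claim:crossings}
There is an integer $r$ such that, for all sufficiently small $\delta$, no broken flow line of $X_\delta$ makes more than $r$ crossings.
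\end{claim}

Suppose not. Then there are $\delta_\nu\to0$ and broken flow lines of $X_{\delta_\nu}$ with $2\nu+1$ crossings. Replace each crossing, say from $(q,-3)$ to $(q',3)$, by the segment $\{q\}\times I$ followed by a jump to $(q',3)$. The resulting path $\gamma_\nu$ follows the flow of $X$, except for jumps that are at least $6$ units of time apart. By (P3) the jumps have size $O(\delta_\nu)$, and $\gamma_\nu$ avoids the open set $\mathcal O=\bigcup D_i'\times(-3,3)$.

Parametrize $\gamma_\nu$ by flow time, with $\gamma_\nu(0)$ the start of the middle crossing. It is then defined at least for $|t|\leq6\nu$, since each crossing takes time $6$ and a zero of $X$ is never reached in finite time. After passing to a subsequence, $\gamma_\nu(0)$ converges to a point $p$ of some $P_i$. On any bounded time interval the number of jumps is bounded, so $\gamma_\nu$ converges there to the flow line of $X$ through $p$. This flow line is nonconstant and avoids $\mathcal O$, contradicting (B2). The claim follows.

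\medskip
Fix a small $\delta$ as in Claim~\ref{claim:crossings}. We check that $X_\delta$ is Morse. Condition (M1) follows from (P1). A half flow line makes finitely many crossings, so it eventually stays in one box or outside all of them. It converges to a zero, by (P2) in the first case and by (B1) in the second. This is (M2). A broken loop makes no crossing, because otherwise running through it repeatedly would contradict the claim. So it lies in one box or outside all of them. The first case is excluded by (P2) and the second by (B2). This is (M3).

By Proposition~\ref{prop:criterion}, a further arbitrarily small perturbation makes the hypersurface Weinstein convex.
\end{proof}

\begin{remark}
The boxes, and the functions $a$, $b$, $\rho_0$ in each box, are fixed before $N$ is chosen. As $N\to\infty$, the functions \eqref{eq:KN} tend to zero uniformly and have bounded first derivatives. They therefore tend to zero in $C^{0,\gamma}$ for every $\gamma<1$. All other perturbations in the proof are $C^1$-small. Hence the isotopy in Theorem~\ref{thm:main} can be taken $C^{0,\gamma}$-small for any $\gamma<1$.
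\end{remark}

\begin{thebibliography}{BCHH}

\bibitem[BC25]{BC25}
J.~Breen and A.~Christian, \emph{Torus bundle Liouville domains are stably Weinstein}, J. Topol. (2025).

\bibitem[BCHH]{BCHH}
J.~Breen, A.~Christian, K.~Honda, and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025. First version by K.~Honda and Y.~Huang, 2019.

\bibitem[Ch24]{Ch24}
J.~Chaidez, \emph{Robustly non-convex hypersurfaces in contact manifolds}, arXiv:2406.05979.

\bibitem[CE12]{CE12}
K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem[EG91]{EG91}
Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math., vol.~52, Part~2, Amer. Math. Soc., 1991, 135--162.

\bibitem[EP23]{EP}
Y.~Eliashberg and D.~Pancholi, \emph{Honda--Huang's work on contact convexity revisited}, Essays in Geometry, IRMA Lect. Math. Theor. Phys., EMS Press, 2023; arXiv:2207.07185.

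\bibitem[Gi91]{Gi91}
E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gi02]{Gi02}
E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), vol.~II, 405--414.

\bibitem[Sm61]{Sm61}
S.~Smale, \emph{On gradient dynamical systems}, Ann. of Math. (2) \textbf{74} (1961), 199--206.

\bibitem[Wi66]{Wi66}
F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
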